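\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{tDS}{Theorem}
\newtheorem*{tone}{Theorem 1}
\newtheorem*{ttwo}{Theorem 2}

\begin{document}

\title[Zeros of Consecutive Orthogonal Polynomials]
{Zeros of Consecutive Orthogonal Polynomials: \\ A Short Proof of the Denisov--Simon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov and Simon proved that two consecutive orthonormal polynomials on $\bbR$ cannot both
vanish close to a point outside the support of the measure, and cannot both vanish twice close
to an isolated point of the support. We obtain each statement by integrating one rational function
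against $p_np_{n+1}\,d\mu$. In the first case, this gives a larger interval, with coefficients that
an example shows to be optimal. In the second, it gives an explicit interval.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Fix a positive measure $d\mu$ on $\bbR$ with infinite support and with all moments finite. Its
orthonormal polynomials will be written $p_n(x)=\gamma_nx^n+\cdots$, where $\gamma_n>0$. With
$p_{-1}=0$, they satisfy
\begin{equation} \label{1.1}
xp_n=a_{n+1}p_{n+1}+b_{n+1}p_n+a_np_{n-1}, \qquad a_{n+1}=\frac{\gamma_n}{\gamma_{n+1}},
\end{equation}
and $p_n$ has $n$ distinct real zeros (see \cite[Chapter III]{Sz}). Let $N_n(x_0,\delta)$ count those
lying in $(x_0-\delta,x_0+\delta)$, and put $a_\infty=\sup_na_n$.

Zeros can keep returning to a gap in the support. For instance, when $d\mu$ is even, every $p_n$ of
odd degree vanishes at $0$, whether or not $0\in\supp(d\mu)$. Ambroladze \cite{Amb} showed that, for
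compactly supported $d\mu$, each point off the support has a neighborhood in which infinitely many
$p_n$ are zero-free. In fact, this holds for at least one of any two consecutive degrees:

\begin{tDS}[Denisov--Simon \cite{DS}]
{\rm(a)} If $d=\dist(x_0,\supp(d\mu))>0$, then one of $p_n$, $p_{n+1}$ has no zero at distance less
than $d^2/(d+\sqrt2\,a_{n+1})$ from $x_0$.

{\rm(b)} If $x_0$ is isolated in $\supp(d\mu)$, there is a $d_0>0$ such that, for each $n$, one of
$p_n$, $p_{n+1}$ has at most one zero at distance less than $d_0^2/(d_0+\sqrt2\,a_{n+1})$ from $x_0$.
If $a_\infty<\infty$ and $n$ is large, one of them has exactly one zero at distance less than
$d_0^2/(d_0+\sqrt2\,a_\infty)$.
\end{tDS}

The proof of (a) in \cite{DS} combines two estimates on the reproducing kernel, one of which comes from
the Christoffel--Darboux formula. Part (b) is reduced to (a) by means of the second kind polynomials.
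That step needs an orthogonality measure for them, a formula for its Stieltjes transform, and an
interlacing theorem. Wong \cite{W} follows the same plan for paraorthogonal polynomials on the circle,
and the radius in (a) has recently been used in recovering measures from their moments \cite{KMWM}.

We will give a direct argument that needs none of these tools. It rests on orthogonality and one use of
the Schwarz inequality, and it proves somewhat more.

\begin{tone}
Suppose $d=\dist(x_0,\supp(d\mu))>0$. If $p_n(u)=0$ and $p_{n+1}(v)=0$, then
\begin{equation} \label{1.2}
\max(\abs{u-x_0},\abs{v-x_0})\geq\frac{d^2}{d+a_{n+1}}.
\end{equation}
Hence, if $a_\infty<\infty$ and $0<\delta\leq d^2/(d+a_\infty)$, then for every $n$, one of
$N_n(x_0,\delta)$, $N_{n+1}(x_0,\delta)$ equals $0$.
\end{tone}

\begin{ttwo}
Suppose $x_0$ is isolated in $\supp(d\mu)$, and set
\begin{equation} \label{1.3}
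d=\dist(x_0,\supp(d\mu)\setminus\{x_0\}), \qquad \delta_n=\frac{d^2}{3d+2a_{n+1}}.
\end{equation}
Then one of $N_n(x_0,\delta_n)$, $N_{n+1}(x_0,\delta_n)$ is at most $1$. If $a_\infty<\infty$ and
$0<\delta\leq d^2/(3d+2a_\infty)$, then for all large $n$, one of $N_n(x_0,\delta)$,
$N_{n+1}(x_0,\delta)$ equals $1$.
\end{ttwo}

Theorem~1 is (a) with $\sqrt2$ lowered to $1$. Theorem~2 gives (b) with the explicit value $d_0=d/3$,
since the first radius in (b) is then $d^2/(3d+9\sqrt2\,a_{n+1})\leq\delta_n$, and likewise for the
second. This $d_0$ depends only on $x_0$ and the support, whereas the one in \cite{DS} also depends on
the mass at $x_0$. We assume neither compact support nor determinacy of the moment problem.

The earlier work closest to our approach is that of Greenbaum, Druskin, and Knizhnerman \cite{GDK},
which predates \cite{DS}. It concerns Ritz values at two consecutive steps of the Lanczos process, that
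is, zeros $u$ of $p_n$ and $v$ of $p_{n+1}$ for the spectral measure of a symmetric matrix. As we recall
it (we have not rechecked the original text), their estimate has the form
\begin{equation} \label{1.4}
\min_{x\in\supp(d\mu)}\abs{(x-u)(x-v)}\leq a_{n+1}\abs{u-v}.
\end{equation}
This is what the identities \eqref{2.1} below give when the Schwarz inequality is applied directly, and
we claim no novelty for those identities. However, \eqref{1.4} does not imply (a): for large $a_{n+1}/d$,
it only yields a radius of about $d^2/(2a_{n+1})$. We add two observations. First, since
$p_n\perp p_{n+1}$, a test function of one sign can be centered before it is estimated, which gains a
factor of two. Second, a test function that vanishes at $x_0$ does not see a mass there.

Section~\ref{s2} contains the proof of Theorem~1, and Section~\ref{s3} that of Theorem~2.
Section~\ref{s4}, which the proofs do not use, shows that neither coefficient in the denominator of
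\eqref{1.2} can be lowered.

\section{Zeros Near a Point Off the Support} \label{s2}

From now on, we translate so that $x_0=0$. Fix $n$, write $a=a_{n+1}$, and define
\[
L(h)=a\int h\,p_np_{n+1}\,d\mu.
\]
If $h$ is rational and its poles are cancelled by zeros of $p_np_{n+1}$, the integrand is read as a
polynomial.

\begin{lemma} \label{L2.1}
If $p_n(u)=0$ and $p_{n+1}(v)=0$, then
\begin{equation} \label{2.1}
L\Bigl(\frac1{x-u}\Bigr)=0, \qquad L\Bigl(\frac1{x-v}\Bigr)=1.
\end{equation}
If $h$ is a Borel function with $0\leq h\leq M$ on $\supp(d\mu)$, then
\begin{equation} \label{2.2}
\abs{L(h)}\leq\tfrac12\,aM.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $p_n/(x-u)$ has degree $n-1$, so it is orthogonal to $p_{n+1}$. The polynomial
$ap_{n+1}/(x-v)$ has the same leading term as $p_n$, so its inner product with $p_n$ is $1$. Finally,
$L(1)=0$, so by the Schwarz inequality,
\[
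\abs{L(h)}=\abs{L(h-\tfrac12M)}\leq\tfrac12\,aM\int\abs{p_np_{n+1}}\,d\mu\leq\tfrac12\,aM. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $r=\max(\abs u,\abs v)$. We may assume $r<d$, since otherwise \eqref{1.2} is clear. Let $s\leq t$ be
the numbers $u,v$ in increasing order. For $\abs x\geq d$, the function $y\mapsto1/(x-y)$ increases on
$[-r,r]$, so
\[
0\leq h(x):=\frac1{x-t}-\frac1{x-s}\leq\frac1{x-r}-\frac1{x+r}\leq\frac{2r}{d^2-r^2}.
\]
By \eqref{2.1}, $\abs{L(h)}=1$, so \eqref{2.2} gives $d^2-r^2\leq ar$. Thus
$d^2\leq r(r+a)\leq r(d+a)$.
\end{proof}

{\it Remark.} Both devices in the lemma are old. Dividing an orthogonal polynomial by one of its linear
factors is a classical way to locate its zeros, and is also used in \cite{DS}. Subtracting the midpoint
of the range is familiar from proofs of Gr\"uss's inequality.

\section{Zeros Near an Isolated Mass Point} \label{s3}

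We use Lemma~\ref{L2.1} again. A third pole leaves room for a test function that vanishes at $0$ and is
positive on the rest of the support.

\begin{proof}[Proof of Theorem 2]
Suppose $p_n$ and $p_{n+1}$ each have two zeros in $(-\delta_n,\delta_n)$. These four points are
distinct, since \eqref{2.1} rules out a common zero. Let $w$ be one with the largest modulus $r$, so
that $0<r<\delta_n<d$. Let $s,t$ be the two that belong to the polynomial not vanishing at $w$. Put
\[
h(x)=\frac{x}{(x-w)(x-s)(x-t)}=\frac A{x-w}+\frac B{x-s}+\frac C{x-t}.
\]
As $h=O(x^{-2})$ at infinity, $B+C=-A$. By \eqref{2.1}, $L(h)$ is either $A$ or $B+C$, so
\begin{equation} \label{3.1}
\abs{L(h)}=\abs A=\frac{r}{\abs{w-s}\,\abs{w-t}}\geq\frac1{4r}.
\end{equation}
For $\abs x\geq d$,
\[
0\leq h(x)\leq\frac{\abs x}{(\abs x-r)^3}\leq\frac d{(d-r)^3}.
\]
The only other point of the support is $0$, where $h(0)=0$. (If $s$ or $t$ is $0$, we take this as the
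definition of $h(0)$. That does not change $L(h)$: the denominator of $h$ divides $p_np_{n+1}$, so the
polynomial $hp_np_{n+1}$ vanishes at $0$.) Now \eqref{2.2} and \eqref{3.1} give
\[
2adr\geq(d-r)^3\geq d^3-3d^2r.
\]
This says $r\geq\delta_n$, a contradiction.

For the last assertion, it remains to check the classical fact that, when $a_\infty<\infty$, the
distance $\rho_n$ from $0$ to the zeros of $p_n$ tends to $0$. We include the usual trial vector
argument. Let $J_n$ be the symmetric tridiagonal matrix with diagonal $b_1,\dots,b_n$ and off-diagonal
$a_1,\dots,a_{n-1}$, and let $\psi(x)=(p_0(x),\dots,p_{n-1}(x))^T$. By \eqref{1.1},
\[
(J_n-x)\psi(x)=(0,\dots,0,-a_np_n(x))^T.
\]
So the $n$ zeros of $p_n$ are the eigenvalues of $J_n$, and
\[
\rho_n\gamma_0\leq\rho_n\|\psi(0)\|\leq\|J_n\psi(0)\|\leq a_\infty\abs{p_n(0)}.
\]
Bessel's inequality for the indicator function of $\{0\}$ gives
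$\sum_np_n(0)^2\leq1/\mu(\{0\})<\infty$. Hence $\rho_n\to0$.
\end{proof}

\section{An Example Showing the Coefficients Are Optimal} \label{s4}

Suppose $\alpha,\beta>0$ are such that \eqref{1.2} always holds with $d^2/(\alpha d+\beta a_{n+1})$ on
the right. We will show that $\alpha\geq1$ and $\beta\geq1$.

For $0<r<1$, take the $3\times3$ Jacobi matrix with
\begin{gather*}
b_1=-r,\qquad b_2=2r-r^{-1},\qquad b_3=-r^{-1},\\
a_1^2=2(1-r^2),\qquad a_2^2=r^{-2}-1.
\end{gather*}
The characteristic polynomials of its leading blocks are
\begin{align*}
P_1&=x+r,\\
P_2&=(x-b_2)P_1-a_1^2=(x-r)(x+r^{-1}),\\
P_3&=(x-b_3)P_2-a_2^2P_1=(x^2-1)(x+2r^{-1}-r).
\end{align*}
Thus the spectral measure $d\mu_0$ of the first basis vector has three atoms, at $\pm1$ and at
$r-2r^{-1}<-1$. Its monic orthogonal polynomials $P_1$ and $P_2$ vanish at $-r$ and $r$, respectively.

To make the support infinite, add $\varepsilon$ times Lebesgue measure on $[1,2]$. The resulting measure
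has $d=1$ at $x_0=0$. As $\varepsilon\downarrow0$, its moments converge to those of $d\mu_0$, and hence
so do $p_1$, $p_2$, and $a_2$. In the limit, the assumed bound for $n=1$ becomes
$r\geq1/(\alpha+\beta a_2)$, that is,
\[
\alpha r+\beta\sqrt{1-r^2}\geq1.
\]
Letting $r\uparrow1$ gives $\alpha\geq1$, and letting $r\downarrow0$ gives $\beta\geq1$.

\end{document}
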